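\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NW}{\gamma^{\ulcorner}}
\newcommand{\SE}{\gamma^{\lrcorner}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\disteq}{\stackrel{d}{=}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Corner paths are the most likely geodesics\\ in exponential last passage percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that in planar last passage percolation with exponential or geometric weights, the two corner paths are strictly more likely to be geodesics than any other path. This holds in every rectangle, and settles for these weights a conjecture of Alberts and Cator. The proof is an injection on integer arrays, built from the RSK correspondence, which moves a prescribed geodesic to the corner while preserving the passage time and the total weight. We also treat the log-gamma polymer. There, and for exponential weights, the amount by which a fixed path falls short of the free energy or passage time is largest in the convex order for the corner paths.
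\end{abstract}

\section{Introduction}
Attach i.i.d.\ weights $\omega=(\omega_x)$ to the sites of the rectangle
$R_{m,n}=\{0,\dots,m\}\times\{0,\dots,n\}$, and let $\Gamma_{m,n}$ be the set of up-right lattice paths from $(0,0)$ to $(m,n)$. Last passage percolation (LPP) concerns the quantities
\[
L(\gamma)=\sum_{x\in\gamma}\omega_x,\qquad L=\max_{\gamma\in\Gamma_{m,n}}L(\gamma).
\]
The paths attaining the maximum are the \emph{geodesics}, and we write $\Gamma^*$ for the set of them. Two paths in $\Gamma_{m,n}$ follow the boundary of the rectangle. These are the \emph{corner paths}
\[
\NW:(0,0)\to(0,n)\to(m,n),\qquad \SE:(0,0)\to(m,0)\to(m,n).
\]

Alberts and Cator \cite{AC} asked which path maximises $\PP(\gamma\in\Gamma^*)$ in a square. They conjectured that the corner paths do, even though a typical geodesic stays close to the diagonal, and they remarked that the question appears difficult even for the exactly solvable weights.

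Most progress since then has been asymptotic. Alberts, Basu, Groathouse and Shen \cite{ABGS} found the exponential rate of $\PP(\NW\in\Gamma^*)$. McKeown and Nakajima \cite{MN} showed for a wide class of weights that a path with linearly many turns is exponentially less likely than $\NW$. For exponential weights and $m=n$, they showed that $\PP(\NW\in\Gamma^*)$ and $\max_\gamma\PP(\gamma\in\Gamma^*)$ are both of the form
\begin{equation}\label{eq:MN}
(2/e)^{2n}\exp\Bigl(\tfrac43\sqrt{2n}+o(\sqrt n)\Bigr),
\end{equation}
and they compared $\NW$ with regular staircases of $k\ge5$ steps for large $n$. They also proved the conjecture for Bernoulli weights whose parameter is small enough in terms of $n$. For exponential weights, these results leave open whether some path beats the corners, possibly by a factor as large as $e^{o(\sqrt n)}$.

We prove the conjecture for exponential and geometric weights, for all $m$ and $n$. In place of estimates we use an exact comparison, which has three ingredients.
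\begin{enumerate}[label=(\Alph*)]
\item We follow the path one step at a time. Its competitors are summarised by the passage times to the top side and to the right side of the rectangle traversed so far. The smaller these two profiles are, the easier it is for the path to remain a geodesic.
\item Neither corner path can serve as a benchmark for both profiles, since each makes one of them large. We use a fictitious benchmark instead. Let $\NW$ be a geodesic, keep its right profile, and compute its top profile with the first column deleted. The key fact is that this has the same law as the mirror-image construction starting from $\SE$. The benchmark can therefore be viewed as ending in a horizontal or a vertical step, whichever we need next.
\item After each step, one coordinate of the benchmark is out of place. We repair it by exchanging the weight at the endpoint with the margin by which the corner path wins.
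\end{enumerate}
The symmetry in (B) comes from applying the Sch\"utzenberger involution to two overlapping blocks of the array. The idea of reversing one half of the RSK data of a block, while keeping the other half fixed, is taken from Dauvergne's work on hidden invariance \cite{Dau}, which followed the shift invariance of Borodin, Gorin and Wheeler \cite{BGW}. Those works produce identities in law. Here such an identity is one step in the proof of an inequality.

\subsubsection*{Note on the use of artificial intelligence}
This paper, including its proofs, was written by an AI model. The proofs have not been formally verified.

\section{Results}
\subsection*{Notation and preliminaries}
The site $(i,j)$ lies in column $i$ and row $j$. We write $L(a,b;c,d)$ for the last passage time from $(a,b)$ to $(c,d)$, both endpoints included. When the array needs to be named, we write $L_\omega$, $L_\omega(\gamma)$ and $L_\omega(a,b;c,d)$. The total weight is $|\omega|=\sum_x\omega_x$. Inequalities between vectors are coordinatewise.

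The rotation and the transpose of an array on $R_{m,n}$ are given by
\[
\omega^\circ_{i,j}=\omega_{m-i,n-j},\qquad \omega^\top_{j,i}=\omega_{i,j}.
\]
Each exchanges the roles of the two corner paths. Rotation shows that they are equally likely to be geodesics.

An \emph{integer array} is one with entries in $\{0,1,2,\dots\}$. Geometric weights have $\PP(\omega_x=k)=(1-q)q^k$ for $k\ge0$, where $0<q<1$. The probability of an integer array is then a function of $|\omega|$ alone.

\subsubsection*{The corner paths are the modes}
\begin{theorem}\label{thm:mode}
Let $m,n\ge1$ and suppose the weights are exponential or geometric. Every $\gamma\in\Gamma_{m,n}\setminus\{\NW,\SE\}$ satisfies
\[
\PP(\gamma\in\Gamma^*)<\PP(\NW\in\Gamma^*)=\PP(\SE\in\Gamma^*).
\]
\end{theorem}

Thus the two quantities described by \eqref{eq:MN} are equal for every $n$. The theorem also covers the staircases with $k=2,3,4$ steps, which were left open in \cite{MN}.

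\subsubsection*{An injection}
Theorem~\ref{thm:mode} rests on a deterministic statement. For $\gamma\in\Gamma_{m,n}$, let $\Omega(\gamma)$ be the set of integer arrays on $R_{m,n}$ for which $\gamma$ is a geodesic.

\begin{theorem}\label{thm:injection}
For every $\gamma\in\Gamma_{m,n}$ there is an injection $\Omega(\gamma)\to\Omega(\NW)$ which preserves both the passage time $L$ and the total weight $|\omega|$.
\end{theorem}

It follows that the corner paths remain modal under any conditioning on these two statistics.

\begin{corollary}\label{cor:conditional}
For exponential or geometric weights, every $\gamma\in\Gamma_{m,n}$ and every Borel set $A\subseteq\RR^2$,
\[
\PP\bigl(\gamma\in\Gamma^*,\ (L,|\omega|)\in A\bigr)\le\PP\bigl(\NW\in\Gamma^*,\ (L,|\omega|)\in A\bigr).
\]
\end{corollary}

There is also a purely enumerative consequence. View a standard Young tableau of rectangular shape as a filling of $R_{m,n}$ which increases upward and to the right. Its \emph{promotion path}, or jeu de taquin path, starts at $(m,n)$ and repeatedly steps to whichever of the left and lower neighbours has the larger entry.

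\begin{corollary}\label{cor:tableaux}
For a uniformly random standard Young tableau of any rectangular shape, no promotion path is more likely than the two corner paths.
\end{corollary}

For example, the $42$ tableaux of shape $3\times3$ are divided among the six paths as $12,12,5,5,4,4$.

\subsubsection*{Convex order and positive temperature}
In the log-gamma polymer \cite{Sep}, the sites carry i.i.d.\ weights $w_x>0$ with density proportional to $w^{-\theta-1}e^{-1/w}$, where $\theta>0$. A path is chosen with probability $w(\gamma)/Z$, where
\[
w(\gamma)=\prod_{x\in\gamma}w_x,\qquad Z=\sum_{\gamma\in\Gamma_{m,n}}w(\gamma).
\]
Define the \emph{deficit} of a path to be $D(\gamma)=\log Z-\log w(\gamma)$ in the polymer, and $D(\gamma)=L-L(\gamma)$ in LPP. Its mean does not depend on $\gamma$. The next result says that it is most spread out for the corner paths.

\begin{theorem}\label{thm:convex}
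In the log-gamma polymer with any $\theta>0$, and in exponential LPP, every $\gamma\in\Gamma_{m,n}$ and every convex $\phi:\RR\to\RR$ satisfy
\[
\EE\,\phi(D(\gamma))\le\EE\,\phi(D(\NW)).
\]
In particular, the corner paths maximise the annealed polymer probability $\EE[w(\gamma)/Z]$.
\end{theorem}

\begin{remark}
The proofs use integrability in an essential way, and we make no claim about other weight distributions or higher dimensions. Nor do we prove the finer conjecture of \cite{MN}, that the probability increases under each of their bump and unwinding moves. Our argument compares a path directly with a corner path.
\end{remark}

\section{Proof of Theorem~\ref{thm:injection}}\label{sec:injection}
All arrays in this section are integer arrays. We allow $m=0$ or $n=0$, in which case there is a single path and it equals both $\NW$ and $\SE$.

Collect the passage times between opposite sides of the rectangle as
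\[
\sV(\omega)=\bigl(L(i,0;i',n)\bigr)_{0\le i\le i'\le m},\qquad
\sH(\omega)=\bigl(L(0,j;m,j')\bigr)_{0\le j\le j'\le n}.
\]
Both families contain $L$. The column sums belong to $\sV$ and the row sums to $\sH$. We use the same notation for an array on any rectangle. Our only input from RSK is the following known fact, whose proof is recalled in Appendix~\ref{app:rsk}.

\begin{lemma}\label{lem:reversal}
There are bijections $\mathcal R$ and $\mathcal C$ of the set of integer arrays on a given rectangle such that
\begin{align*}
\sV(\mathcal R\omega)&=\sV(\omega), & \sH(\mathcal R\omega)&=\sH(\omega^\circ),\\
\sV(\mathcal C\omega)&=\sV(\omega^\circ), & \sH(\mathcal C\omega)&=\sH(\omega).
\end{align*}
\end{lemma}

Define the \emph{upper profile} $u$, the \emph{right profile} $r$, and their shifted versions $u^+$ and $r^+$ by
\begin{align*}
u_i&=L(0,0;i,n), & u_i^+&=L(1,0;i+1,n), & 0&\le i<m,\\
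r_j&=L(0,0;m,j), & r_j^+&=L(0,1;m,j+1), & 0&\le j<n.
\end{align*}
Transposition exchanges $u$ with $r$ and $u^+$ with $r^+$. The benchmark described in (B) is the pair $(u^+,r)$ on $\Omega(\NW)$. Its mirror image is $(u,r^+)$ on $\Omega(\SE)$, and the next lemma identifies the two.

\begin{lemma}\label{lem:shift}
There is a bijection $\Psi:\Omega(\NW)\to\Omega(\SE)$ which preserves $L$ and $|\omega|$ and satisfies
\[
u(\Psi\omega)=u^+(\omega),\qquad r^+(\Psi\omega)=r(\omega).
\]
\end{lemma}
\begin{proof}
If $n=0$, shift the entries cyclically one place to the left. If $m=0$, shift them cyclically one place up. So suppose $m,n\ge1$.

Let $\omega'$ be obtained from $\omega$ by applying $\mathcal R$ to the block of rows $0,\dots,n-1$ and keeping the top row. Since
\[
L(i,0;i',n)=\max_{i\le k\le i'}\Bigl[L(i,0;k,n-1)+\sum_{l=k}^{i'}\omega_{l,n}\Bigr],
\]
we have $\sV(\omega')=\sV(\omega)$. Hence $L$, $u^+$ and all column sums are unchanged. So is $L(\NW)$, because the top row is untouched. The horizontal passage times of the block have been reversed, so
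\begin{equation}\label{eq:first}
L_{\omega'}(0,n-1-j;m,n-1)=r_j(\omega),\qquad 0\le j<n.
\end{equation}

Next let $\omega''$ be obtained from $\omega'$ by applying $\mathcal C$ to the block of columns $1,\dots,m$ and keeping column $0$. In the same way, $\sH(\omega'')=\sH(\omega')$. Hence $L$, the row sums and $L(\NW)$ are unchanged, and \eqref{eq:first} remains true for $\omega''$. The vertical passage times of this block have been reversed, so
\begin{equation}\label{eq:second}
L_{\omega''}(m-i,0;m,n)=u_i^+(\omega')=u_i^+(\omega),\qquad 0\le i<m.
\end{equation}

Set $\Psi\omega=(\omega'')^\circ$. This is a bijection of the set of all integer arrays. It preserves $L$ and $|\omega|$, and $L_{\Psi\omega}(\SE)=L_\omega(\NW)$, so it maps $\Omega(\NW)$ onto $\Omega(\SE)$. Rotation turns the left side of \eqref{eq:second} into $u_i(\Psi\omega)$, and the left side of \eqref{eq:first}, written for $\omega''$, into $r_j^+(\Psi\omega)$.
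\end{proof}

We come to the exchange in (C). For $m,n\ge1$, define the \emph{margin}
\[
M(\omega)=L(\NW)-\max_{\gamma\ne\NW}L(\gamma),
\]
so that $\Omega(\NW)=\{M\ge0\}$.

\begin{lemma}\label{lem:exchange}
Let $m,n\ge1$. There is an involution $S$ of $\Omega(\NW)$ which preserves $L$, $|\omega|$, $r$ and $u_0^+,\dots,u^+_{m-2}$, and satisfies
\[
M(S\omega)=\omega_{m,n},\qquad u^+_{m-1}(S\omega)\le u_{m-1}(\omega).
\]
\end{lemma}
\begin{proof}
Let $\omega\in\Omega(\NW)$ and $M=M(\omega)$. Comparing $\NW$ with the path which visits $(1,n-1)$ in place of $(0,n)$ gives $0\le M\le\omega_{0,n}$. We may therefore define an integer array by
\[
(S\omega)_{0,n}=\omega_{0,n}-M+\omega_{m,n},\qquad (S\omega)_{m,n}=M,
\]
keeping all other entries. This changes neither $|\omega|$ nor $L(\NW)$. Every other path contains $(m,n)$ and avoids $(0,n)$, so its weight changes by $M-\omega_{m,n}$. Thus $M(S\omega)=\omega_{m,n}\ge0$. It follows that $S\omega\in\Omega(\NW)$, that $L$ is preserved, and that $S^2\omega=\omega$.

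The quantities $r$ and $u_0^+,\dots,u_{m-2}^+$ involve neither of the altered sites. Finally, a path from $(1,0)$ to $(m,n)$ extends through the origin to a path other than $\NW$. As the weight at the origin is non-negative,
\[
u^+_{m-1}(S\omega)\le L_{S\omega}-M(S\omega)=L_\omega-\omega_{m,n}=u_{m-1}(\omega).
\]
The last equality holds because $\omega$ has a geodesic through $(m-1,n)$.
\end{proof}

Theorem~\ref{thm:injection} is contained in the following statement, which is strong enough to be proved by induction.

\begin{proposition}\label{prop:injection}
For every $\gamma\in\Gamma_{m,n}$ there is an injection $\iota_\gamma:\Omega(\gamma)\to\Omega(\NW)$ which preserves $L$ and $|\omega|$ and satisfies
\begin{equation}\label{eq:domination}
u^+(\iota_\gamma\omega)\le u(\omega),\qquad r(\iota_\gamma\omega)\le r(\omega).
\end{equation}
If $m,n\ge1$ and the last step of $\gamma$ is horizontal, we may also require that $M(\iota_\gamma\omega)=\omega_{m,n}$.
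\end{proposition}
\begin{proof}
We first show that if the transposed path $\gamma^\top\in\Gamma_{n,m}$ has such an injection, then so does $\gamma$. Given $\omega\in\Omega(\gamma)$, let $\zeta=\Psi(\iota_{\gamma^\top}(\omega^\top))$. Then $\SE$ is a geodesic for $\zeta$, and Lemma~\ref{lem:shift} gives
\[
u(\zeta)\le u(\omega^\top),\qquad r^+(\zeta)\le r(\omega^\top).
\]
Transposing back, $\iota_\gamma\omega=\zeta^\top$ lies in $\Omega(\NW)$ and satisfies \eqref{eq:domination}.

For $m=0$ the identity map works, and transposition then covers $n=0$. We proceed by induction on $m+n$. Let $m,n\ge1$. By the first paragraph, we may assume that the last step of $\gamma$ is horizontal.

Write $\omega^-$ and $\gamma^-$ for the restrictions of an array and of $\gamma$ to $R_{m-1,n}$. Every array satisfies
\begin{align}
r_j(\omega)&=\max_{0\le k\le j}\Bigl[r_k(\omega^-)+\sum_{l=k}^j\omega_{m,l}\Bigr],\qquad 0\le j<n,\label{eq:recr}\\
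L_\omega&=\omega_{m,n}+\max\{L_{\omega^-},\,r_{n-1}(\omega)\}.\label{eq:recL}
\end{align}
In particular, a path whose last step is horizontal is a geodesic for $\omega$ if and only if its restriction is a geodesic for $\omega^-$ and $r_{n-1}(\omega)\le L_{\omega^-}$.

Take $\omega\in\Omega(\gamma)$. Let $\eta$ be the array with $\eta^-=\iota_{\gamma^-}(\omega^-)$ and with the same last column as $\omega$. Then $|\eta|=|\omega|$ and $L_{\eta^-}=L_{\omega^-}$. The induction hypothesis and \eqref{eq:recr} give $r(\eta)\le r(\omega)$, and so
\[
r_{n-1}(\eta)\le r_{n-1}(\omega)\le L_{\omega^-}=L_{\eta^-}.
\]
The restriction of $\NW$ is the corresponding corner path of $R_{m-1,n}$, which is a geodesic for $\eta^-$. Hence $\eta\in\Omega(\NW)$, and $L_\eta=L_\omega$ by \eqref{eq:recL}. As for the upper profile,
\begin{gather*}
u_i^+(\eta)=u_i^+(\eta^-)\le u_i(\omega^-)=u_i(\omega),\qquad 0\le i\le m-2,\\
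u_{m-1}(\eta)=L_{\eta^-}=L_{\omega^-}=u_{m-1}(\omega).
\end{gather*}
Now set $\iota_\gamma\omega=S\eta$. Lemma~\ref{lem:exchange} gives \eqref{eq:domination}, and also $M(S\eta)=\eta_{m,n}=\omega_{m,n}$. Both $\omega\mapsto\eta$ and $S$ are injective and preserve the passage time and the total weight. This completes the induction.
\end{proof}

\section{Proof of Theorem~\ref{thm:mode}}
For geometric weights, Theorem~\ref{thm:injection} gives the weak inequality at once. To make it strict, in a way which survives the limit to exponential weights, we exhibit an open cone of arrays which the injection misses.

\begin{proof}[Proof of Theorem~\ref{thm:mode}]
Transposing if necessary, assume that the last step of $\gamma$ is vertical. Let $(m,k)$ be its first vertex in column $m$. Since $\gamma\ne\SE$, we have $1\le k\le n-1$. Let $\pi\in\Gamma_{m,k}$ be the part of $\gamma$ up to $(m,k)$, and note that its last step is horizontal.

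Split an array as $\omega=(\alpha,\beta)$, where $\alpha$ is its restriction to $R_{m,k}$ and $\beta$ consists of the rows above. Given $x=(x_0,\dots,x_{m-1})$ and a number $\ell$, call $\beta$ \emph{admissible for} $(x,\ell)$ if
\begin{equation}\label{eq:admissible}
x_i+L_\beta(i,k+1;m,n)\le\ell+\sum_{j=k+1}^n\beta_{m,j}\qquad\text{for all }0\le i<m.
\end{equation}
Decompose paths according to their last vertex in row $k$. This shows that a path through $(m,k)$ is a geodesic if and only if its lower part is a geodesic for $\alpha$ and $\beta$ is admissible for $(u(\alpha),L_\alpha)$.

Let $Y$ be the set of integer arrays $(\alpha,\beta)$ such that $M(\alpha)\ge0$ and $\beta$ is admissible for $(u^+(\alpha),L_\alpha)$. By Lemma~\ref{lem:shift}, the map $(\alpha,\beta)\mapsto(\Psi\alpha,\beta)$ is a bijection from $Y$ to $\Omega(\SE)$. By Proposition~\ref{prop:injection}, the map $(\alpha,\beta)\mapsto(\iota_\pi\alpha,\beta)$ is an injection from $\Omega(\gamma)$ to $Y$. Both preserve the total weight.

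If $(\alpha,\beta)\in\Omega(\gamma)$, then $\gamma$ is at least as heavy as the path which visits $(m-1,k+1)$ in place of $(m,k)$. Hence
\[
M(\iota_\pi\alpha)=\alpha_{m,k}\ge\beta_{m-1,k+1}.
\]
Let $O$ be the set of real arrays $(\alpha,\beta)$ for which $0<M(\alpha)<\beta_{m-1,k+1}$ and all the inequalities \eqref{eq:admissible} hold strictly with $(x,\ell)=(u^+(\alpha),L_\alpha)$. The integer arrays in $O$ lie in $Y$ but not in the image of $\Omega(\gamma)$. So for geometric weights,
\begin{equation}\label{eq:gap}
\PP(\SE\in\Gamma^*)-\PP(\gamma\in\Gamma^*)\ge\PP(\omega\in O).
\end{equation}

The set $O$ is open and invariant under positive scaling. It contains the array whose only non-zero entries are
\[
\omega_{0,0}=2,\qquad\omega_{0,k}=1,\qquad\omega_{m-1,k+1}=2.
\]
Indeed, this array has $M(\alpha)=1$, $u^+(\alpha)=0$ and $L_\alpha=3$, and the two sides of \eqref{eq:admissible} are $2$ and $3$. Therefore $\PP(\omega\in O)>0$ for both geometric and exponential weights. This proves the geometric case.

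Now let the weights $\omega_x$ be exponential. The weights $\omega^\epsilon_x=\lfloor\omega_x/\epsilon\rfloor$ are geometric, and $\epsilon\omega^\epsilon\to\omega$ as $\epsilon\to0$. Almost surely all paths have distinct weights under $\omega$, and then $\omega^\epsilon$ has the same unique geodesic for all small $\epsilon$. Likewise, if $\omega\in O$ then $\omega^\epsilon\in O$ for all small $\epsilon$. By bounded convergence and Fatou's lemma, \eqref{eq:gap} holds for exponential weights too.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:conditional}]
For geometric weights and any $f\ge0$, Theorem~\ref{thm:injection} gives
\[
\EE\bigl[f(L,|\omega|);\,\gamma\in\Gamma^*\bigr]\le\EE\bigl[f(L,|\omega|);\,\NW\in\Gamma^*\bigr].
\]
The approximation above carries this to exponential weights when $f$ is bounded and continuous. Such functions suffice to compare two finite measures on $\RR^2$.
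\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tableaux}]
We use Stanley's transfer map \cite{Sta}, as in \cite{AC}. The map $\omega\mapsto(L(0,0;i,j))_{i,j}$ is a bijection from integer arrays to integer arrays which weakly increase along rows and columns. Let $K=(m+1)(n+1)$ and restrict to $L\le N$. All but $O(N^{K-1})$ of the images have distinct entries. The relative order of distinct entries is a standard tableau, each tableau occurs $\binom{N+1}{K}$ times, and the promotion path of the tableau is the unique geodesic. If $f(\gamma)$ tableaux have promotion path $\gamma$, then
\[
\#\{\omega\in\Omega(\gamma):L\le N\}=f(\gamma)\binom{N+1}{K}+O(N^{K-1}).
\]
Apply Theorem~\ref{thm:injection} and let $N\to\infty$.
\end{proof}

\section{Proof of Theorem~\ref{thm:convex}}
We repeat the induction of Section~\ref{sec:injection} at the level of distributions. The shift goes through as before, but the exchange needs a different argument.

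Let $Z(a,b;c,d)$ be the partition function of paths from $(a,b)$ to $(c,d)$. In this section $\sV$, $\sH$, $u$, $u^+$, $r$ and $r^+$ are defined with $Z$ in place of $L$, and a profile entry with index $-1$ is zero. Appendix~\ref{app:rsk} states the facts (G1)--(G3) that we use about the geometric RSK correspondence. It also derives from them the analogue of Lemma~\ref{lem:reversal}: for log-gamma weights on any rectangle,
\begin{equation}\label{eq:reversal}
(\sV(w),\sH(w))\disteq(\sV(w),\sH(w^\circ))\disteq(\sV(w^\circ),\sH(w)).
\end{equation}

For $m,n\ge1$, let $Z_2$ be the partition function of pairs of disjoint paths from $(0,0),(1,0)$ to $(m-1,n),(m,n)$. It is unchanged by rotating the array. Reassigning each of the sites $(0,0)$ and $(m,n)$ to the other path of the pair shows that $Z_2$ also counts disjoint pairs from $(0,0),(0,1)$ to $(m,n-1),(m,n)$. The Lindstr\"om--Gessel--Viennot lemma therefore gives
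\begin{equation}\label{eq:LGV}
Z_2=u_{m-1}u^+_{m-1}-Zu^+_{m-2}=r_{n-1}r^+_{n-1}-Zr^+_{n-2}.
\end{equation}
In particular, $Z_2$ is a function of $\sV(w)$ and also a function of $\sH(w)$.

\begin{lemma}\label{lem:shiftlaw}
For $m,n\ge1$,
\[
\bigl(w(\NW),u^+,r,Z,Z_2\bigr)\disteq\bigl(w(\SE),u,r^+,Z,Z_2\bigr).
\]
If $m=0$ or $n=0$, the same holds with $Z_2$ omitted.
\end{lemma}
\begin{proof}
The degenerate cases follow by cyclically shifting the weights. Otherwise, put
\begin{gather*}
X=(w(\NW),Z,Z_2),\\
\bar u_i=Z(m-i,0;m,n),\qquad\bar r_j=Z(0,n-1-j;m,n-1).
\end{gather*}
Let $A$ be the block of rows $0,\dots,n-1$. The pair $(X,u^+)$ is a function of $\sV(A)$ and the top row, and the top row is independent of $A$. The vector $r$ is part of $\sH(A)$, and $\bar r$ is the corresponding part of $\sH(A^\circ)$. So \eqref{eq:reversal} gives $(X,u^+,r)\disteq(X,u^+,\bar r)$.

Let $B$ be the block of columns $1,\dots,m$. The pair $(X,\bar r)$ is a function of $\sH(B)$ and column $0$, while $u^+$ and $\bar u$ are corresponding parts of $\sV(B)$ and $\sV(B^\circ)$. So $(X,u^+,\bar r)\disteq(X,\bar u,\bar r)$. Rotating the whole array turns $w(\NW)$, $\bar u$ and $\bar r$ into $w(\SE)$, $u$ and $r^+$.
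\end{proof}

For the rest of the section, $g$ and $F$ denote bounded Borel functions, with $g$ non-decreasing and $F$ non-increasing in every coordinate.

\begin{lemma}\label{lem:exchangelaw}
For $m,n\ge1$,
\[
\EE\bigl[g(w(\NW))\,F(u^+_0,\dots,u^+_{m-2},u_{m-1},r,Z)\bigr]\le\EE\bigl[g(w(\NW))\,F(u^+,r,Z)\bigr].
\]
\end{lemma}
\begin{proof}
By \eqref{eq:LGV}, $u_{m-1}=(Z_2+Zu^+_{m-2})/u^+_{m-1}$. Both sides are therefore expectations of functions of the vector on the left in Lemma~\ref{lem:shiftlaw}. Set
\[
y=u_{m-1},\qquad K=Z_2+Zu_{m-2},\qquad f(s)=F(u_0,\dots,u_{m-2},s,r^+,Z).
\]
After applying that lemma, the claim becomes
\begin{equation}\label{eq:togglegoal}
\EE\bigl[g(w(\SE))\,(f(y)-f(K/y))\bigr]\ge0.
\end{equation}

Let $t$ be the image of $w$ under geometric RSK. By (G1),
\[
t_{i,n}=u_i,\qquad t_{m,j}=r_j,\qquad t_{m,n}=Z,\qquad t_{m,n}t_{m-1,n-1}=Z_2
\]
for $i<m$ and $j<n$. Condition on all entries of $t$ other than $y=t_{m-1,n}$. This fixes $Z$, $K$, $r$ and $u_0,\dots,u_{m-2}$, and by (G3) it fixes $r^+$. So $f$ becomes a fixed non-increasing function. By (G2), the conditional law of $y$ is proportional to
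\[
\exp\Bigl(-\frac{y}{t_{m,n}}-\frac{t_{m-2,n}+t_{m-1,n-1}}{y}\Bigr)\frac{dy}{y}
=\exp\Bigl(-\frac{y+K/y}{Z}\Bigr)\frac{dy}{y},
\]
which is invariant under $y\mapsto K/y$.

We claim that $w(\SE)$ is a decreasing function of $y$. Let $z_j=Z(0,0;m-1,j)$, so that $z_n=y$. Undo the processing of the sites $(m,n),(m,n-1),\dots,(m,0)$, in that order. Undoing $(m,j)$ restores $w_{m,j}$ and repeats the toggles \eqref{eq:toggle} at the sites $(m-k,j-k)$, $k\ge1$. At the end, columns $0,\dots,m-1$ hold the geometric RSK image of the weights on $R_{m-1,n}$, so column $m-1$ holds $z_0,\dots,z_n$. The entry at $(m-1,j-1)$ changes only when $(m,j)$ is undone. Reading off that toggle gives
\begin{equation}\label{eq:zrec}
z_{j-1}=c_j\Bigl(\frac1{r_{j-1}}+\frac1{z_j}\Bigr)^{-1},\qquad 1\le j\le n,
\end{equation}
where $c_j>0$ is determined by the current entries at $(m-2,j-1)$, $(m-1,j-2)$ and $(m-1,j-1)$.

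Just before $(m,j)$ is undone, the only entries in columns $0,\dots,m-1$ which depend on $y$ are those at $(m-1,l)$ with $l\ge j$. This is true for $j=n$. It passes from $j$ to $j-1$ because none of these sites is adjacent to $(m-k,j-k)$ when $k\ge2$. Hence $c_j$ does not depend on $y$, and by \eqref{eq:zrec} every $z_j$ is increasing in $y$. With $r_n=Z$ we have $r_j=w_{m,j}(r_{j-1}+z_j)$ for $1\le j\le n$, and so
\[
w(\SE)=r_0\prod_{j=1}^n\frac{r_j}{r_{j-1}+z_j}.
\]
This proves the claim.

Under the conditioning, then, $g(w(\SE))=G(y)$ for a non-increasing function $G$. By the symmetry $y\mapsto K/y$, the conditional expectation of the variable in \eqref{eq:togglegoal} equals that of
\[
\tfrac12\bigl(G(y)-G(K/y)\bigr)\bigl(f(y)-f(K/y)\bigr).
\]
This is non-negative, since $G$ and $f$ are both non-increasing.
\end{proof}

\begin{proposition}\label{prop:polymer}
For every $\gamma\in\Gamma_{m,n}$ and all $g$ and $F$ as above,
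\begin{equation}\label{eq:polymer}
\EE\bigl[g(w(\gamma))\,F(u,r,Z)\bigr]\le\EE\bigl[g(w(\NW))\,F(u^+,r,Z)\bigr].
\end{equation}
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:shiftlaw}, the right side equals $\EE[g(w(\SE))F(u,r^+,Z)]$. The statements for $\gamma$ and $\gamma^\top$ are therefore equivalent. There is equality when $m=0$, and hence also when $n=0$. Arguing by induction on $m+n$, we may assume that $m,n\ge1$ and that the last step of $\gamma$ is horizontal.

Condition on the last column, and let $w^-$ be the restriction of $w$ to $R_{m-1,n}$. We have $w(\gamma)=w_{m,n}w(\gamma^-)$ and
\begin{gather*}
u=\bigl(u(w^-),Z_{w^-}\bigr),\qquad r_j=\sum_{k=0}^jr_k(w^-)\prod_{l=k}^jw_{m,l},\\
Z=w_{m,n}\,(Z_{w^-}+r_{n-1}).
\end{gather*}
Thus $(u,r,Z)$ is a non-decreasing function of $(u(w^-),r(w^-),Z_{w^-})$, and the induction hypothesis applies to $\gamma^-$. It replaces $\gamma^-$ by the restriction of $\NW$, and $u(w^-)$ by $u^+(w^-)=(u_0^+,\dots,u_{m-2}^+)$. Averaging over the last column bounds the left side of \eqref{eq:polymer} by
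\[
\EE\bigl[g(w(\NW))\,F(u^+_0,\dots,u^+_{m-2},u_{m-1},r,Z)\bigr].
\]
Lemma~\ref{lem:exchangelaw} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
In both models the deficits are integrable and have a common mean. By the standard criterion for the convex order \cite[Theorem~3.A.1]{SS}, it is enough to show that
\begin{equation}\label{eq:stoploss}
\EE\,(c-D(\gamma))_+\le\EE\,(c-D(\NW))_+\qquad\text{for all }c\in\RR.
\end{equation}
For the polymer, Proposition~\ref{prop:polymer} gives
\[
\PP\bigl(\log w(\gamma)>s-c,\ \log Z\le s\bigr)\le\PP\bigl(\log w(\NW)>s-c,\ \log Z\le s\bigr),
\]
and integrating over $s\in\RR$ yields \eqref{eq:stoploss}. The assertion about annealed probabilities is the case $\phi(x)=e^{-x}$.

As $\theta\to0$, the variable $\theta\log w_x$ converges in law to a rate one exponential. Also, $\theta\log Z$ differs from $\max_\gamma\theta\log w(\gamma)$ by at most $\theta\log|\Gamma_{m,n}|$. So $\theta D(\gamma)$ converges in law to the deficit of $\gamma$ in exponential LPP. The function $x\mapsto(c-x)_+$ is bounded and continuous on $[0,\infty)$. Applying \eqref{eq:stoploss} with $c/\theta$ in place of $c$, multiplying by $\theta$ and letting $\theta\to0$, we obtain \eqref{eq:stoploss} for exponential LPP.
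\end{proof}

\appendix
\section{Inputs from the RSK correspondence}\label{app:rsk}
Nothing in this appendix is new.

\subsubsection*{The classical correspondence}
Read an integer array on $R_{m,n}$ row by row from the bottom, each row from left to right, writing the letter $i$ exactly $\omega_{i,j}$ times at site $(i,j)$. Let $P$ be the insertion tableau of the resulting word, and let $Q$ be the tableau recording the rows. We use the following facts from \cite[Chapters~2--4 and Appendix~A.1]{Ful}.
\begin{enumerate}[label=(R\arabic*)]
\item The map $\omega\mapsto(P,Q)$ is a bijection onto pairs of semistandard tableaux of equal shape, with entries in $\{0,\dots,m\}$ and $\{0,\dots,n\}$ respectively. The transpose $\omega^\top$ is sent to $(Q,P)$.
\item The rotation $\omega^\circ$ is sent to $(P^*,Q^*)$, where $*$ is the Sch\"utzenberger involution. This involution preserves shapes.
\item Words with the same insertion tableau are Knuth equivalent, and they remain so when all letters outside an interval are deleted. In Knuth equivalent words, the longest weakly increasing subsequences have the same length.
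\end{enumerate}

\begin{proof}[Proof of Lemma~\ref{lem:reversal}]
The time $L(i,0;i',n)$ is the length of the longest weakly increasing subsequence with letters in $[i,i']$. By (R3), $\sV(\omega)$ is a function of $P$. By transposition, $\sH(\omega)$ is a function of $Q$. Let $\mathcal R\omega$ and $\mathcal C\omega$ be the arrays corresponding to $(P,Q^*)$ and $(P^*,Q)$. The stated properties follow from (R1) and (R2).
\end{proof}

\subsubsection*{The geometric correspondence}
We follow \cite[Section~3]{OSZ}. Start with $t=w$, a positive array on $R_{m,n}$. Process the sites column by column from the left, each column from bottom to top. To process $(i,j)$, multiply $t_{i,j}$ by $t_{i-1,j}+t_{i,j-1}$, and at every site $(a,b)=(i-k,j-k)$ with $1\le k\le\min(i,j)$ apply the \emph{toggle}
\begin{equation}\label{eq:toggle}
t_{a,b}\longmapsto\frac{t_{a-1,b}+t_{a,b-1}}{t_{a,b}}\Bigl(\frac1{t_{a+1,b}}+\frac1{t_{a,b+1}}\Bigr)^{-1}.
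\end{equation}
Entries with a negative index are zero, except that $t_{-1,0}+t_{0,-1}$ is read as $1$. The toggles along one diagonal are commuting involutions. The final array $t$ is the geometric RSK image of $w$, and $w\mapsto t$ is a bijection of positive arrays. Write $\sigma=(t_{m-k,n-k})_{0\le k\le\min(m,n)}$ for its diagonal through $(m,n)$.
\begin{enumerate}[label=(G\arabic*)]
\item If $i=m$ or $j=n$, and $1\le k\le\min(i,j)+1$, then $\prod_{l=0}^{k-1}t_{i-l,j-l}$ is the partition function of $k$ disjoint paths from $(0,0),\dots,(k-1,0)$ to $(i-k+1,j),\dots,(i,j)$. See \cite{NY} and \cite[Section~3]{OSZ}. In particular, $\sigma(w^\circ)=\sigma(w)$.
\item For log-gamma weights, the law of $t$ is proportional to
\[
\Bigl(\prod_k\sigma_k\Bigr)^{-\theta}\exp\Bigl(-\sum_{(i,j)\in R_{m,n}}\frac{t_{i-1,j}+t_{i,j-1}}{t_{i,j}}\Bigr)\prod_{(i,j)\in R_{m,n}}\frac{dt_{i,j}}{t_{i,j}}.
\]
See \cite[Corollary~3.3]{OSZ}.
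\item The family $\sV(w)$ is a function of the entries $t_{i,j}$ with $m-i\ge n-j$, and $\sH(w)$ is a function of those with $m-i\le n-j$. This goes back to \cite{NY}. See \cite[Theorem~2.4]{Cor}, and also \cite{Dau}.
\end{enumerate}

\begin{proof}[Proof of \eqref{eq:reversal}]
We use the argument of \cite{Dau}. Each term in the exponent in (G2) involves entries from just one of the two halves in (G3). So $\sV(w)$ and $\sH(w)$ are conditionally independent given $\sigma$. The family $\sH(w^\circ)$ is a reindexing of $\sH(w)$, so it too is conditionally independent of $\sV(w)$. Since $w^\circ\disteq w$ and $\sigma(w^\circ)=\sigma(w)$, the families $\sH(w)$ and $\sH(w^\circ)$ have the same conditional law given $\sigma$. Hence $(\sV(w),\sH(w))\disteq(\sV(w),\sH(w^\circ))$. The other identity is symmetric.
\end{proof}

\end{document}
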